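\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Asymptotic Optimality in Byzantine Distributed Quickest Change Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Byzantine distributed quickest change detection (BDQCD) is considered, with $N$ honest sensors and $M<N$ compromised ones. A theorem of Huang, Huang, and Lin states that the optimal worst-case delay is asymptotically $\log\gamma/((N-M)I^*)$. Here $\gamma$ is the required mean time to a false alarm or false isolation, and $I^*$ is the smallest Kullback--Leibler divergence of a post-change law from another hypothesis. We give a short, self-contained proof for both binary and multi-hypothesis BDQCD. For the converse, two attacks and one use of absolute continuity show that every BDQCD rule, unchanged, solves an ordinary change detection problem in which only $N-M$ sensors are informative. Wald's identities and Jensen's inequality then give an explicit bound at every finite $\gamma$. Achievability follows from a union bound and the weak law of large numbers. The original assumptions of finite second moments and unique closest hypotheses are not needed.
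\end{abstract}

\section{Introduction}
In quickest change detection (QCD), the law of a data stream changes at an unknown time, and one wants to raise an alarm soon afterwards while keeping false alarms rare \cite{page,lorden,moustakides}. In Byzantine distributed QCD (BDQCD), the data reach a fusion center through sensors, some of which are controlled by an attacker. Bayraktar and Lai \cite{BL} introduced this problem for one compromised sensor.

For $N$ honest and $M$ compromised sensors, Fellouris, Bayraktar, and Lai \cite{FBL} showed that a voting rule with mean time to a false alarm $\gamma$ has delay asymptotic to $\log\gamma/((N-M)I)$, where $I$ is the Kullback--Leibler (KL) divergence at one sensor. Huang, Huang, and Lin \cite{HHL,HLH} established the matching converse, and in \cite{HHL} they extended both directions to several post-change hypotheses. Their converse introduces a genie, symmetrizes the rule over permutations of $2M$ sensors, and passes to sorted observations. It then invokes the optimality of CUSUM and evaluates a mixture likelihood ratio. We know of no other proof.

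Our first contribution is a proof of the binary converse that needs none of these steps. We take the flip attack from Byzantine hypothesis testing \cite{RYM,LMH}, which leaves only $N-M$ sensors informative. The obstacle to using it in QCD is the period before the change, during which the two scenarios to be confused look very different. However, Lorden's delay is an essential supremum over this period, so it depends on the law of the period only through its null sets. Absolute continuity therefore removes the obstacle. What remains is Lorden's lower bound for ordinary QCD, which we prove by one application of Jensen's inequality.

Our second contribution is to derive the multi-hypothesis theorem with equally elementary tools. The same two attacks give the converse, and one argument gives the achievability of both families of rules proposed in \cite{HHL}. Altogether we prove Theorems IV.1, V.1, and V.2 and Corollaries IV.1 and V.1 of \cite{HHL}.\footnote{All numbering and comparisons refer to the arXiv version of \cite{HHL}.} We do not treat the second-order delay estimates or the Stackelberg game of that paper.

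\subsection{Organization}
Section~\ref{sec:problem} sets up the model, and Section~\ref{sec:prior} reviews the earlier results and the ideas we borrow. Section~\ref{sec:binary} proves the binary converse. Section~\ref{sec:multi} proves the converse and the achievability for any number of hypotheses. The Appendix proves the two identities of Wald that we use.

\subsection{Notational conventions}
We write $[K]=\{1,\ldots,K\}$, $[K]^+=\{0,\ldots,K\}$, and $x^+=\max(x,0)$. Logarithms are natural, and $\KL(G\|F)=\int\log(dG/dF)\,dG$. A finite divergence implies absolute continuity, $G\ll F$. The expectation of $W$ times the indicator of an event $B$ is written $\E[W;B]$. The relations $f_1\sim f_2$, $f_1\gtrsim f_2$, and $f_1\lesssim f_2$ mean that $f_1/f_2$ has limit $1$, lower limit at least $1$, and upper limit at most $1$, respectively.

\section{Problem formulation}\label{sec:problem}
The model is that of \cite{HHL}, where our $N$ is written $|\cN|$.

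\subsection{Binary BDQCD}
There are $K$ sensors, at most $M$ of them are compromised, and $N:=K-M>M$. Sensor $k$ observes $X_t^k$ at time $t\ge1$. All observations are independent, with law $P_0$ for $t\le\nu$ and law $P_1$ for $t>\nu$. The change time $\nu\in\{0,1,\ldots,\infty\}$ is unknown. We write $\bX_t=(X_t^1,\ldots,X_t^K)$ and $\bX_1^t=(\bX_1,\ldots,\bX_t)$. Our only assumption on the laws is
\[
0<I:=\KL(P_1\|P_0)<\infty .
\]

A \emph{rule} has two parts. Each sensor has a measurable local map that turns its observations so far into a report or into silence. The fusion center has a stopping time $T\in\{1,2,\ldots,\infty\}$ determined by the reports. The report alphabet is arbitrary.

An \emph{attack} $g$ selects in advance a set of at most $M$ sensors, unknown to the fusion center. It produces their reports at time $t$ from the rule, $\nu$, $\bX_1^t$, and private randomness. The detection delay and the mean time to a false alarm are
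\begin{equation}\label{eq:metrics}
\cD[T]=\sup_{g,\;\nu<\infty}\esssup\E^g_\nu\big[(T-\nu)^+\mid\bX_1^\nu\big],
\qquad
\A[T]=\inf_g\E^g_\infty[T].
\end{equation}
Taking $\nu=0$ shows that $\cD[T]\ge1$.

\begin{remark}
The attack in \cite{HHL} also uses private randomness, to draw fake samples. Allowing this does not affect \eqref{eq:metrics}. Fixing the random seed gives a deterministic attack, and a bound valid for every seed survives averaging by Fubini's theorem.
\end{remark}

\subsection{Multi-Hypothesis BDQCD}
Now there are $Q$ post-change laws $P_1,\ldots,P_Q$. Hypothesis $H_q$, $q\in[Q]$, says that the change is to $P_q$, and $H_0$ says that there is no change. The attacker knows the true hypothesis. We assume
\[
0<I(q,j):=\KL(P_q\|P_j)<\infty\qquad\text{for all }q\in[Q],\ j\in[Q]^+\setminus\{q\},
\]
and let $I^*$ be the minimum of these numbers.

At its alarm time $T$, a rule also announces a type $\delta\in[Q]$. As in \cite{nikiforov,OP}, the same rule then starts afresh on the subsequent observations. Let $T^r$ be the time of the first alarm of type $r$. The delay and the mean time to a false alarm or false isolation are
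\begin{align}
\cD[T]&=\max_{q\in[Q]}\ \sup_{g,\;\nu<\infty}\esssup\E^{q,g}_\nu\big[(T-\nu)^+\mid\bX_1^\nu\big],\label{eq:Dmulti}\\
\A[T]&=\min_{j\in[Q]^+}\ \min_{r\in[Q]\setminus\{j\}}\ \inf_g\E^{j,g}_0[T^r].\label{eq:Amulti}
\end{align}
Under $\E_0^{j,g}$ all observations have law $P_j$. For $Q=1$ these definitions reduce to \eqref{eq:metrics}.

\begin{remark}
In its achievability part, \cite{HHL} also allows a fusion center that stops for good after one alarm. This can only increase each $T^r$, so Theorem~\ref{thm:achieve} covers it. A converse for $Q\ge2$ must use the restart convention, which is that of the theorem of \cite{nikiforov} invoked in \cite{HHL}. To see why, take Gaussian laws, stop for good at time $1$, and announce type $1$ or $2$ by a majority vote on the signs of the $X_1^k$. Under any attack each $T^r$ is infinite with positive probability, so $\A[T]=\infty$ while $\cD[T]=1$.
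\end{remark}

\section{Prior work}\label{sec:prior}
The results in this section are recalled for comparison and credit. Our proofs do not assume them.

\subsection{Binary BDQCD}
For a single honest sensor, Lorden \cite{lorden} showed that the optimal delay is asymptotic to $\log\gamma/I$, and Moustakides \cite{moustakides} showed that CUSUM is exactly optimal. The usual direct proof of the lower bound is due to Lai \cite{lai}; see \cite{RR} for a recent version. It selects a time window in which a false alarm is unlikely, and then applies a change of measure and a maximal law of large numbers. We instead sum over all change times, a device familiar from \cite{moustakides,PT}.

The closest precedent for our attacks is the flip attack of Li, Mo, and Hao \cite{LMH} for sequential hypothesis testing, which follows the fixed-sample converse of Ren, Yan, and Mo \cite{RYM}. One group of $M$ sensors lies under the first hypothesis, and a disjoint group lies under the second. Those problems have no change time. That Lorden's delay is insensitive to the pre-change law is also known, from work on composite pre-change hypotheses \cite{mei06}. Our reduction combines these two ideas.

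\subsection{Multi-hypothesis BDQCD}
Without compromised sensors, Nikiforov \cite{nikiforov} found the optimal first-order delay for detection with isolation, and Oskiper and Poor \cite{OP} attained it with the matrix CUSUM. The two Byzantine rules analyzed below are due to \cite{HHL} and extend those of \cite{mei05,FBL}. Our false alarm estimate is the union bound used in those papers. The delay analysis in \cite{HHL} uses perturbed random walks to single out one dominant entry in each row of the CUSUM matrix. We replace it with a standard argument on independent blocks.

\section{Binary BDQCD}\label{sec:binary}

\subsection{Main results of this section}
\begin{theorem}[Tight converse]\label{thm:binary}
Let $J=(N-M)I$. Every binary BDQCD rule with $D:=\cD[T]<\infty$ satisfies
\begin{equation}\label{eq:binary}
\A[T]\le D\,e^{JD+1}.
\end{equation}
Consequently, uniformly over all rules with $\A[T]\ge\gamma$,
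\begin{equation}\label{eq:binary-asym}
\cD[T]\ge\frac{\log\gamma-\log\log\gamma-O(1)}{(N-M)I},\qquad\text{as }\gamma\to\infty .
\end{equation}
\end{theorem}

The matching upper bound is due to \cite{FBL}. It is also the case $Q=1$, $d=N$ of Theorem~\ref{thm:achieve}(a) below. We therefore obtain the following.

\begin{corollary}
The optimal binary delay subject to $\A[T]\ge\gamma$ is asymptotic to $\log\gamma/((N-M)I)$, and $1$-bit links suffice to attain it.
\end{corollary}

\subsection{Proof of the converse for binary BDQCD}

\subsubsection{The flip attack}
In both of our attacks, the compromised sensors run their prescribed local maps on altered data. Let $\bZ_t$ be the vector of data fed to the $K$ local maps at time $t$. Then $T$ is one fixed stopping time of the sequence $\bZ_1,\bZ_2,\ldots$, whichever sensors are compromised.

Split the sensors into three groups, and define two product laws $F$ and $G$ for $\bZ_t$ by giving the law of each coordinate:
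\begin{equation}\label{eq:FG}
\begin{array}{c|ccc}
 & S_1\ (M\text{ sensors}) & S_2\ (M\text{ sensors}) & S_3\ (N-M\text{ sensors})\\ \hline
F & P_1 & P_0 & P_0\\
G & P_1 & P_0 & P_1
\end{array}
\end{equation}
They differ only on $S_3$, so $\KL(G\|F)=J$. The attacks are as follows.
\begin{itemize}
\item Attack $g_1$ compromises $S_1$ and feeds it fresh $P_1$ samples at all times. If there is no change, the $\bZ_t$ are i.i.d.\ with law $F$.
\item Attack $g_2$ compromises $S_2$. It feeds this group the true observations up to time $\nu$, and fresh $P_0$ samples afterwards. Then $\bZ_1^\nu=\bX_1^\nu$, and the later $\bZ_t$ are i.i.d.\ with law $G$, independently of $\bX_1^\nu$.
\end{itemize}

\subsubsection{Reduction to centralized QCD}
Let $\sP_\nu$, with expectation $\sE_\nu$, be the law under which the $\bZ_t$ are independent, with law $F$ for $t\le\nu$ and law $G$ for $t>\nu$. This is an ordinary QCD problem with no attacker. We do not need any attack to produce $\sP_\nu$ when $0<\nu<\infty$.

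\begin{lemma}\label{lem:reduce}
We have $\sE_\infty[T]\ge\A[T]$ and
\begin{equation}\label{eq:delay}
\sE_\nu[(T-\nu)^+]\le D\,\sP_\infty(T>\nu)\qquad\text{for all }0\le\nu<\infty .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Attack $g_1$ gives $\sE_\infty[T]=\E^{g_1}_\infty[T]\ge\A[T]$.

For a history $z=(\mathbf z_1,\ldots,\mathbf z_\nu)$, let $\varphi(z)$ be the mean of $(T-\nu)^+$ when $z$ is followed by i.i.d.\ samples from $G$. Attack $g_2$ gives
\[
\varphi(\bX_1^\nu)=\E^{g_2}_\nu\big[(T-\nu)^+\mid\bX_1^\nu\big]\le D\quad\text{almost surely}.
\]
Thus $\{\varphi>D\}$ is a null set for $P_0^{\otimes K\nu}$. Since $I<\infty$, we have $P_1\ll P_0$, and hence $F^{\otimes\nu}\ll P_0^{\otimes K\nu}$. So $\{\varphi>D\}$ is also a null set for $F^{\otimes\nu}$. Finally, $\varphi$ vanishes on the histories for which $T\le\nu$. Integrating $\varphi$ against $F^{\otimes\nu}$ gives \eqref{eq:delay}.
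\end{IEEEproof}

\subsubsection{Establishing the converse}
Define
\[
L_\nu=\sum_{t=\nu+1}^{T}\log\frac{dG}{dF}(\bZ_t),
\]
where an empty sum is zero. If $\sE_\nu[T]<\infty$, Wald's identities (Lemma~\ref{lem:wald}) give
\begin{equation}\label{eq:wald}
\sE_\nu[L_\nu]=J\,\sE_\nu[(T-\nu)^+],
\qquad
\sE_\nu\big[We^{-L_\nu}\big]\le\sE_\infty[W]
\end{equation}
for every $W\ge0$ determined by the data up to time $T$.

\begin{lemma}\label{lem:lorden}
If a stopping time $T\ge1$ satisfies \eqref{eq:delay}, then $\sE_\infty[T]\le De^{JD+1}$.
\end{lemma}
\begin{IEEEproof}
Condition \eqref{eq:delay} passes from $T$ to $\min(T,n)$: for $\nu<n$ its right side is unchanged, and for $\nu\ge n$ both sides become zero. By monotone convergence, we may assume that $T$ is bounded.

Put $a=\sE_\infty[T]=\sum_{\nu\ge0}\sP_\infty(T>\nu)$. The event $\{T>\nu\}$ depends only on $\bZ_1^\nu$, so $\sP_\nu(T>\nu)=\sP_\infty(T>\nu)$. Hence
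\[
\langle f_\nu\rangle:=\frac1a\sum_{\nu\ge0}\sE_\nu[f_\nu;\,T>\nu]
\]
is the expectation under a probability law on pairs (change time, data). By \eqref{eq:delay}, $\langle T-\nu\rangle\le D$. By the first part of \eqref{eq:wald}, $\langle L_\nu\rangle\le JD$. Jensen's inequality and the second part of \eqref{eq:wald} now give
\[
e^{-JD-1}
\le\big\langle e^{-L_\nu-(T-\nu)/D}\big\rangle
\le\frac1a\,\sE_\infty\Big[\sum_{\nu=0}^{T-1}e^{-(T-\nu)/D}\Big]
\le\frac1a\cdot\frac{1}{e^{1/D}-1}
\le\frac Da ,
\]
which is the claim.
\end{IEEEproof}

The two lemmas give \eqref{eq:binary}. To deduce \eqref{eq:binary-asym}, let $\A[T]\ge\gamma$. There is nothing to prove if $D\ge(\log\gamma)/J$. Otherwise \eqref{eq:binary} gives
\[
JD\ge\log\gamma-\log D-1\ge\log\gamma-\log\log\gamma+\log J-1 .
\]
This proves Theorem~\ref{thm:binary}.

\subsubsection{Discussions}
Lemma~\ref{lem:reduce} takes the place of the genie, the symmetrization, the passage to sorted observations, and the mixture likelihood ratio in \cite{HHL}. Lemma~\ref{lem:lorden} takes the place of two results cited there, the optimality of CUSUM and the asymptotics of its delay.

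Avoiding symmetrization also avoids a delicate step. Lemma A.2 of \cite{HHL}, adapted from the fixed-sample argument of Chen and Wang \cite{CW}, averages the stopping times obtained by permuting the sensors. An average of stopping times need not be a stopping time. Moreover, invariance under one permutation applied at all times is weaker than depending only on the sample sorted at each time. Neither issue arises here, because the reduction keeps the given rule.

\section{Multi-Hypothesis BDQCD}\label{sec:multi}

\subsection{Main results of this section}
\begin{theorem}\label{thm:multi}
Let $J=(N-M)I^*$. Every multi-hypothesis BDQCD rule with $D:=\cD[T]<\infty$ satisfies
\begin{equation}\label{eq:multi}
\A[T]\le D\,e^{JD+Q}.
\end{equation}
Consequently, \eqref{eq:binary-asym} holds with $I^*$ in place of $I$.
\end{theorem}

The two rules in the next theorem are recalled in Section~\ref{sec:achieve}.

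\begin{theorem}\label{thm:achieve}
Let $M<d\le N$. Each of the following rules has a threshold $h=h(\gamma)$ for which $\A\ge\gamma$ and the stated bound holds as $\gamma\to\infty$.

(a) The simultaneous $d$-th alarm has $\displaystyle\cD\lesssim\frac{\log\gamma}{(d-M)I^*}$.

(b) The multi-shot $d$-th alarm has $\displaystyle\cD\lesssim\frac{\log\gamma}{I^*}$.
\end{theorem}

Taking $d=N$ and comparing with Theorem~\ref{thm:multi} gives the optimal scaling.

\begin{corollary}
With links of at least $Q$ bits,
\[
\inf_{T:\ \A[T]\ge\gamma}\cD[T]\sim\frac{\log\gamma}{(N-M)I^*},\qquad\text{as }\gamma\to\infty,
\]
and the simultaneous $N$-th alarm attains this scaling. If $N=M+1$, so does the multi-shot $N$-th alarm, whose reports have $\lceil\log_2Q\rceil$ bits.
\end{corollary}

\subsection{Proof of the converse for multi-hypothesis BDQCD}

\subsubsection{The flip attack for the closest pair}
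Choose $q\in[Q]$ and $j\in[Q]^+\setminus\{q\}$ with $I(q,j)=I^*$. In \eqref{eq:FG} and in the attacks $g_1,g_2$, replace $(P_1,P_0)$ by $(P_q,P_j)$. Again $\KL(G\|F)=J$. Write $\sP_F=\sP_\infty$ and $\sP_G=\sP_0$ for the two i.i.d.\ laws. With $\nu=0$, attack $g_1$ under $H_j$ produces $\sP_F$, and attack $g_2$ under $H_q$ produces $\sP_G$.

Under either law, if $\sE[T]<\infty$, the successive runs of the rule are i.i.d. Run number $\rho$ contributes to $T^r$ exactly when no earlier run had type $r$. Therefore
\begin{equation}\label{eq:renewal}
\sE[T^r]=\sum_{\rho\ge1}\big(1-\sP(\delta=r)\big)^{\rho-1}\,\sE[T]=\frac{\sE[T]}{\sP(\delta=r)},
\end{equation}
with the value $\infty$ if the denominator is zero. Fix a finite $\gamma$ with $0<\gamma\le\A[T]$. To prove \eqref{eq:multi}, it suffices to show that $\gamma\le De^{JD+Q}$.

\subsubsection{The case $j=0$}
The proof of \eqref{eq:delay} applies with $P_q$ in place of $P_1$, so Lemma~\ref{lem:lorden} gives $\sE_F[T]\le De^{JD+1}$. In particular, $T$ is finite almost surely, and some type $r$ has $\sP_F(\delta=r)\ge1/Q$. By \eqref{eq:Amulti} and \eqref{eq:renewal},
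\[
\gamma\le\sE_F[T^r]\le Q\,De^{JD+1}\le De^{JD+Q}.
\]

\subsubsection{The case $j\ge1$}
Here one run of the rule is a sequential test between $F$ and $G$, and we follow Wald's argument for the mean sample size \cite{wald}. Put $x=D/\gamma$. We may assume $x<1$, since otherwise $\gamma\le D$.

Both laws arise from a change at time $0$, so \eqref{eq:Dmulti} gives $\sE_F[T]\le D$ and $\sE_G[T]\le D$. Type $q$ is false under $H_j$, and each of the other $Q-1$ types is false under $H_q$. Hence \eqref{eq:Amulti} and \eqref{eq:renewal} give
\[
\sP_F(\delta=q)\le x,\qquad\sP_G(\delta\ne q)\le(Q-1)x .
\]
Let $W=1/x$ if $\delta=q$, and $W=1$ otherwise. Then $\sE_F[W]\le2$. By \eqref{eq:wald} with $\nu=0$ and Jensen's inequality,
\[
\log2\ge\log\sE_G\big[We^{-L_0}\big]
\ge\sE_G[\log W]-JD
\ge\big(1-(Q-1)x\big)\log\frac1x-JD .
\]
Since $x\log(1/x)\le1$ and $\log2\le1$, we get $\log(\gamma/D)\le JD+Q$.

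This proves \eqref{eq:multi}. The asymptotic form follows as in the binary case.

\subsection{Proof of the achievability for multi-hypothesis BDQCD}\label{sec:achieve}

\subsubsection{Local and global decision rules}
Identify each $P_q$ with its density with respect to a common dominating measure. Let $\ell^k_t(q,j)=\log(P_q(X^k_t)/P_j(X^k_t))$, with the value $-\infty$ if the numerator vanishes. The matrix CUSUM statistics of sensor $k$ are
\begin{equation}\label{eq:cusum}
Y^k_t(q,j)=\max_{0\le s\le t}\ \sum_{u=s+1}^t\ell^k_u(q,j).
\end{equation}
Given a threshold $h>0$, the sensor \emph{accepts} type $q$ at time $t$ if $Y^k_t(q,j)\ge h$ for all $j\in[Q]^+\setminus\{q\}$. The rules of \cite{HHL} are as follows.
\begin{itemize}
\item \emph{Simultaneous $d$-th alarm.} At every time, each sensor sends $Q$ bits listing the types it currently accepts. An alarm of type $q$ is raised when at least $d$ sensors list $q$ at the same time.
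\item \emph{Multi-shot $d$-th alarm.} A sensor puts a type in a queue when it first accepts it, and sends one queued type per time step. A report thus waits at most $Q-1$ steps. An alarm of type $q$ is raised when $d$ distinct sensors have sent $q$.
\end{itemize}
Ties may be broken in any way. After an alarm, the queues and counts are cleared, and $s$ in \eqref{eq:cusum} ranges only from the last alarm time to $t$. This can only decrease the statistics. Below, $Y^k_t$ always denotes \eqref{eq:cusum} without restarts, which depends on sensor $k$ alone.

\subsubsection{Performance analysis}
Fix an attack and a set $\cN$ of $N$ sensors that it leaves honest. None of the bounds below depends on the attack.

\emph{False alarm or false isolation.} Let all observations have law $P_j$, and let $r\in[Q]\setminus\{j\}$. Read backwards from time $t$, the partial products of the factors $\exp\ell^k_u(r,j)$ form a nonnegative supermartingale starting at $1$. By Ville's maximal inequality, such a process reaches $e^h$ with probability at most $e^{-h}$. Thus
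\[
\P\big(Y^k_t(r,j)\ge h\big)\le e^{-h}.
\]
A simultaneous alarm of type $r$ at time $t$ requires this event at $d-M$ sensors of $\cN$, and these sensors are independent. A multi-shot alarm of type $r$ by time $t$ requires the event at some sensor of $\cN$ at some time up to $t$. By the union bound, $\P(T^r\le t)\le pt$ for all real $t\ge0$, where
\[
p=\binom{N}{d-M}e^{-(d-M)h}\quad\text{in case (a)},\qquad p=Ne^{-h}\quad\text{in case (b)}.
\]
Hence $\A\ge\int_0^{1/p}(1-pt)\,dt=1/(2p)$. Choose $h$ so that $p=1/(2\gamma)$. Then $\A\ge\gamma$, with $h\sim(\log\gamma)/(d-M)$ in case (a) and $h\sim\log\gamma$ in case (b).

\emph{Detection delay.} Suppose that a change of type $q$ occurs at time $\nu$. Fix $\eps>0$, and cut the times after $\nu$ into blocks of length $n=\lceil(1+\eps)h/I^*\rceil$. Call a block \emph{good} if the sum of $\ell^k_u(q,j)$ over it is at least $h$ for every $k\in\cN$ and every $j\ne q$.

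The blocks are i.i.d.\ and independent of $\bX_1^\nu$. Each of the $NQ$ sums has i.i.d.\ terms with mean $I(q,j)\ge I^*$. By the weak law of large numbers, the probability $\pi_q(h)$ that a block is good tends to $1$ as $h\to\infty$.

At the end of a good block, either an alarm has already been raised, or all $N\ge d$ sensors of $\cN$ accept $q$. In the latter case, both rules raise an alarm within $Q-1$ further steps. The index of the first good block is geometric with mean $1/\pi_q(h)$, so
\[
\cD\le\max_{q\in[Q]}\frac{n}{\pi_q(h)}+Q-1=\big(1+\eps+o(1)\big)\frac{h}{I^*}.
\]
Since $\eps$ is arbitrary, $\cD\lesssim h/I^*$. Substituting the two choices of $h$ proves Theorem~\ref{thm:achieve}.

\section{Conclusions}
The optimal first-order delay of binary and multi-hypothesis BDQCD, found in \cite{HHL}, has been derived by elementary arguments, assuming only that the divergences are positive and finite. The converse bounds the false alarm time with one compromised group and the delay with another, and joins the two bounds by absolute continuity. It yields the inequality $\A[T]\le\cD[T]\exp\big((N-M)I^*\cD[T]+Q\big)$ for every rule and every link bandwidth.

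\appendices
\section{Wald's identities}
The following facts are classical \cite{wald}. We include the proof for completeness.

\begin{lemma}\label{lem:wald}
Let $J=\KL(G\|F)<\infty$ and $\nu<\infty$, and let $T$ be a stopping time with $\sE_\nu[T]<\infty$. Then \eqref{eq:wald} holds for every $W\ge0$ that, for each $n$, agrees on $\{T=n\}$ with a measurable function of $\bZ_1^n$.
\end{lemma}
\begin{IEEEproof}
Put $\lambda_t=\log(dG/dF)(\bZ_t)$, so that $L_\nu=\sum_{t>\nu}\lambda_t1_{\{T\ge t\}}$. Under $\sP_\nu$, each $\lambda_t$ with $t>\nu$ is integrable, has mean $J$, and is independent of $\{T\ge t\}$. Also $\sum_{t>\nu}\sP_\nu(T\ge t)=\sE_\nu[(T-\nu)^+]<\infty$. We may therefore take expectations term by term, which gives the first part.

The density of $\sP_\nu$ with respect to $\sP_\infty$ on $\sigma(\bZ_1^n)$ equals $e^{L_\nu}$ on $\{T=n\}$. Hence
\[
\sE_\nu\big[We^{-L_\nu};\,T=n\big]=\sE_\infty\big[W;\,T=n,\ e^{L_\nu}>0\big]\le\sE_\infty[W;\,T=n].
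\]
Summing over $n$ gives the second part.
\end{IEEEproof}

\end{document}
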